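\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\str}{\rightsquigarrow}

\begin{document}

\title[Distance functions and stretching maps]
{Distance functions and applications to fixed points of maps
which stretch the paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pireddu and Zanolin proved that a map which stretches the paths across an
$N$-dimensional topological rectangle has a fixed point in the compact set
where the stretching takes place. We obtain this result by applying Brouwer's
theorem once, to an explicit self-map of the cube built from distance
functions. The proof uses no degree theory, continuation principle, extension
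theorem or limit process. The same lemmas lead to their intersection theorem
and to their theorems on periodic points and chaotic dynamics.
\end{abstract}

\maketitle

\noindent{\small AMS subject classification: 54H25, 47H10, 37B10, 54F45.}\\
{\small Keywords and phrases: Brouwer fixed point theorem, cutting surfaces,
stretching along the paths, periodic points, topological horseshoes.}

\section{Introduction}\label{sec-1}

In Smale's horseshoe \cite{Sm}, a rectangle is pulled out in one direction and
laid back across itself, and this produces orbits with every prescribed
itinerary. Much of the picture survives without hyperbolicity. Kennedy and
Yorke \cite{KeYo} obtained symbolic dynamics from a hypothesis on the images
of the continua which join two given sets, although in their setting periodic
points may be absent. Papini and Zanolin \cite{PaZa04} recovered the periodic
points for planar maps which stretch the paths between two opposite sides of a
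topological rectangle. Pireddu and Zanolin \cite{PiZa} carried this theory to
every dimension. Its central result is the fixed point theorem
\cite[Theorem 5.1]{PiZa}, which is Theorem \ref{th-main} below.

The proof in \cite{PiZa} extends the map to the whole cube by Tietze's theorem.
It then represents $N-1$ cutting surfaces as zero sets, computes a degree, and
finds a continuum in their intersection by the Leray--Schauder principle
\cite{LeSc}. The continuum is approximated by paths, the hypothesis is applied
to each path, and a limit is taken. The theorem also appears in Pireddu's
thesis \cite{Pi}. Versions for cylinders are due to Papini and Zanolin
\cite{PaZa07} and to Feltrin \cite{Fe}, who allows an absolute retract as base
and again argues by extension, continuation and approximation. Solan and Solan
\cite{SoSo} showed that the relevant continuation principle follows from the
theorems of Brouwer and Tietze. This removes the degree from the scheme but
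leaves its other steps in place. We also mention Mawhin's elementary proofs
\cite{Ma} of generalizations of fixed point theorems of Pireddu--Zanolin and
Zgliczy\'nski, with which we have not made a detailed comparison.

\medskip
Our aim is to replace the whole scheme by the single map
\begin{equation}\label{eq-G}
G_i(x):=x_i+\dist(x,R_i)-\dist(x,L_i),\qquad i=1,\dots,N.
\end{equation}
Here $L_N$ and $R_N$ are the two sides of the set $S$ on which the given map
preserves the expanding coordinate. For $i<N$, the sets $L_i$ and $R_i$ record
where \emph{on $S$} the $i$-th coordinate is increased or decreased. The last
equation of $G(x)=x$ forces $x$ into $S$, and the remaining ones then make $x$
a fixed point of the given map.

The ingredients have a history. Displacing a point of the cube by its signed
distances from some partitions is the device of Hurewicz and Wallman
\cite[p.~40]{HuWa}. Differences of distances are used by M\"uger
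\cite[Appendix A]{Mu} in connection with a theorem implicit in Kulpa
\cite{Ku}, where each pair $L_i,R_i$ covers the cube. The set $S$ and its
cutting property come from the planar theory (see \cite[Section 1.1]{Pi}), and
Lemma \ref{lem-sides} is a version for sets of \cite[Lemma 2.1]{PiZa}. The
observation which we add is that only \emph{one} pair has to cover the cube,
while the others need only cover $S$. For this reason the map never has to be
extended, and no continuum has to be found.

\medskip
Section \ref{sec-2} contains three short lemmas. In Section \ref{sec-3} they
give the fixed point theorem, as well as the intersection theorem
\cite[Theorem 3.2]{PiZa}. The other two sections are not needed for these
results. Section \ref{sec-4} studies minimal cutting sets, and takes the place
of the theorem of Fitzpatrick, Massab\`o and Pejsachowicz \cite{FiMaPe} used
in \cite{PiZa}. Section \ref{sec-5} deduces the dynamical results
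\cite[Theorems 5.2 and 5.3]{PiZa}, with a correction to one boundary clause
(Remark \ref{rem-boundary}).

\medskip
We close the introduction with some notation. Let $I:=[0,1]$. Points of $I^N$
are written as $x=(x',x_N)$, the faces of the cube are denoted by $[x_i=0]$
and $[x_i=1]$, and $\dist$ is the euclidean distance. A \emph{path} is a
continuous map $\gamma$ on a compact interval, $\overline\gamma$ is its range,
and a \emph{sub-path} is a restriction to a compact subinterval. A path
\emph{joins} two sets if its range meets both. In Sections \ref{sec-2} and
\ref{sec-3} we quote only the intermediate value theorem and Brouwer's
theorem: \emph{every continuous map $I^N\to I^N$ has a fixed point.}

\section{Topological lemmas on the cube}\label{sec-2}

We start with the one place where Brouwer's theorem is applied.

\begin{lemma}\label{lem-both}
For $i=1,\dots,N$, let $L_i\supseteq[x_i=0]$ and $R_i\supseteq[x_i=1]$ be
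closed subsets of $I^N$. Then there is a point $z\in I^N$ which, for each $i$,
belongs to both of $L_i,R_i$ or to neither.
\end{lemma}

\begin{proof}
Since $\dist(x,L_i)\le x_i$ and $\dist(x,R_i)\le 1-x_i$, formula \eqref{eq-G}
defines a continuous map $G:I^N\to I^N$. At a fixed point $z$ we have
$\dist(z,L_i)=\dist(z,R_i)$ for every $i$.
\end{proof}

\begin{definition}\label{def-cut}
Following \cite{PiZa}, a closed subset $S$ of a space $X$ \emph{cuts the arcs}
between $A$ and $B$ if it meets every path in $X$ which joins $A$ and $B$. It
may intersect $A$ and $B$. An \emph{$i$-cut} of $I^N$ is a closed subset which
cuts the arcs between $[x_i=0]$ and $[x_i=1]$.
\end{definition}

\begin{lemma}\label{lem-sides}
If $S$ is an $i$-cut of $I^N$, there are closed sets $L\supseteq[x_i=0]$ and
$R\supseteq[x_i=1]$ with $L\cup R=I^N$ and $L\cap R=S$.
\end{lemma}

\begin{proof}
The path components of $I^N\setminus S$ are open in $I^N$, and none of them
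meets both faces. Let $U$ be the union of those which meet $[x_i=0]$, and let
$V$ be the union of the others. Take $L:=I^N\setminus V$ and
$R:=I^N\setminus U$.
\end{proof}

\begin{lemma}\label{lem-coin}
Let $S$ be an $N$-cut of $I^N$ and let $g:S\to I^{N-1}$ be continuous. Then
$g(z)=z'$ for some $z\in S$.
\end{lemma}

\begin{proof}
Let $L_N,R_N$ be the sets given by Lemma \ref{lem-sides}. For $i<N$ consider
the closed sets
\begin{align*}
L_i&:=[x_i=0]\cup\{x\in S:\ g_i(x)\ge x_i\},\\
R_i&:=[x_i=1]\cup\{x\in S:\ g_i(x)\le x_i\},
\end{align*}
and take $z$ as in Lemma \ref{lem-both}. Since $L_N\cup R_N=I^N$, we have
$z\in L_N\cap R_N=S$. For $i<N$ we have $S\subseteq L_i\cup R_i$, and so
$z\in L_i\cap R_i$. Now $z\in L_i$ gives $g_i(z)\ge z_i$ (also when $z_i=0$),
and $z\in R_i$ gives $g_i(z)\le z_i$ (also when $z_i=1$).
\end{proof}

\section{Fixed points in oriented rectangles}\label{sec-3}

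We first recall the setting of \cite{PiZa}.

\begin{definition}
A \emph{generalized $N$-dimensional rectangle} of a metric space $Z$ is a set
$X\subseteq Z$ together with a homeomorphism $h:I^N\to X$. Its \emph{contour}
is $\vartheta X:=h(\partial I^N)$. We speak of an \emph{oriented rectangle}
$\widetilde X$ when the two \emph{sides} $h([x_N=0])$ and $h([x_N=1])$ are
singled out. A path \emph{crosses} $\widetilde X$ if it lies in $X$ and joins
the two sides.
\end{definition}

\begin{definition}
Let $\widetilde X,\widetilde Y$ be oriented $N$-dimensional rectangles of $Z$,
let $\psi:Z\supseteq D_\psi\to Z$ be a map, and let
$\mathcal K\subseteq X\cap D_\psi$ be a compact set on which $\psi$ is
continuous. The pair $(\mathcal K,\psi)$ \emph{stretches $\widetilde X$ to
$\widetilde Y$ along the paths}, in symbols
\[
(\mathcal K,\psi):\widetilde X\str\widetilde Y,
\]
if every path crossing $\widetilde X$ has a sub-path $\sigma$ such that
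$\overline\sigma\subseteq\mathcal K$ and $\psi\circ\sigma$ crosses
$\widetilde Y$.
\end{definition}

The notation of \cite{PiZa} also carries a set
$\mathcal D\supseteq\mathcal K$. We omit it, because all our conclusions are
located in $\mathcal K$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 5.1]{PiZa}}]\label{th-main}
If $(\mathcal K,\psi):\widetilde X\str\widetilde X$, then $\psi$ has a fixed
point in $\mathcal K$.
\end{theorem}

\begin{proof}
Identify $X$ with $I^N$ by means of $h$. Then $\psi$ maps the compact set
$W:=\mathcal K\cap\psi^{-1}(X)$ continuously into $I^N$. We claim that the
compact set
\[
S:=\{x\in W:\ \psi_N(x)=x_N\}
\]
is an $N$-cut. Indeed, every crossing path has a sub-path in $W$ along which
$\psi_N$ takes both values $0$ and $1$. The function $\psi_N(x)-x_N$ is
$\le0$ where $\psi_N=0$ and $\ge0$ where $\psi_N=1$, so it vanishes somewhere
on this sub-path.

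Lemma \ref{lem-coin}, with $g:=(\psi_1,\dots,\psi_{N-1})|_S$, now gives a point
$z\in S\subseteq\mathcal K$ with $\psi(z)=z$.
\end{proof}

\begin{remark}
The proof shows slightly more. For the sets $L_i,R_i$ just used, a fixed point
of $\psi$ in $\mathcal K$ lies in every $L_i\cap R_i$. Hence the fixed points
of $\psi$ in $\mathcal K$ are \emph{exactly} those of the self-map
\eqref{eq-G} of the cube.

A tool as strong as Brouwer's theorem cannot be avoided. As noted in
\cite[Section 3]{Fe}, for any continuous $f:I^{N-1}\to I^{N-1}$ the map
$x\mapsto(f(x'),x_N)$ satisfies the stretching hypothesis, so Theorem
\ref{th-main} yields a fixed point of $f$. \hfill$\lhd$
\end{remark}

The first two lemmas also give the variant of the Hurewicz--Wallman lemma
proved in \cite{PiZa}.

\begin{theorem}[{\cite[Theorem 3.2]{PiZa}}]
Let $(X,h)$ be a generalized rectangle. For $i=1,\dots,N$, let
$S_i\subseteq X$ be a compact set which cuts the arcs between $h([x_i=0])$ and
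$h([x_i=1])$ in $X$. Then $\bigcap_{i=1}^N S_i\ne\emptyset$.
\end{theorem}

\begin{proof}
Identify $X$ with $I^N$ and let $L_i,R_i$ be given by Lemma \ref{lem-sides}
for $S_i$. For every $i$, the point of Lemma \ref{lem-both} lies in
$L_i\cup R_i=I^N$, hence in $L_i\cap R_i=S_i$.
\end{proof}

\section{Continua contained in a cutting set}\label{sec-4}

The dynamical theorems of \cite{PiZa} include assertions on connectedness and
dimension, which we now derive from Lemma \ref{lem-coin}. From here on
$N\ge2$. Let $c$ be the centre of $I^{N-1}$ and put
\[
\pi(x):=x'-c,\qquad \Lambda:=\partial I^{N-1}\times I,\qquad
\Sigma:=\partial\,[-\tfrac12,\tfrac12]^{N-1}.
\]
Thus $\Sigma$ is a topological $(N-2)$-sphere, and the lateral boundary
$\Lambda$ is the set of the points of $I^N$ with $\pi(x)\in\Sigma$.

We write $\dim$ for covering dimension. A space has dimension at least $n$
\emph{at a point} if every neighbourhood of the point has dimension at least
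$n$. A map is \emph{inessential} if it is homotopic to a constant or has empty
domain, and \emph{essential} otherwise. We use three textbook facts
\cite[Chapter VI]{HuWa}. Let $A$ be a closed subset of a compact metric space
$Y$, and let $f$ be a continuous map from $A$ to the $n$-sphere.
\begin{itemize}
\item[$(F_1)$] If $\dim Y\le n$, then $f$ extends continuously to $Y$.
\item[$(F_2)$] If $f$ is inessential, then $f$ extends continuously to $Y$
(Borsuk).
\item[$(F_3)$] If $\dim A<n$, then $f$ is inessential.
\end{itemize}

The next lemma rests on the classical link between coincidence properties and
essential maps (compare \cite{Ho}).

\begin{lemma}\label{lem-dim}
If $S$ is an $N$-cut of $I^N$, then $\dim S\ge N-1$, the map
$\pi:S\cap\Lambda\to\mathbb R^{N-1}\setminus\{0\}$ is essential, and
$\dim(S\cap\Lambda)\ge N-2$.
\end{lemma}

\begin{proof}
Suppose that $\pi:S\cap\Lambda\to\Sigma$ has a continuous extension
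$r:S\to\Sigma$. Lemma \ref{lem-coin} with $g:=c-r$ gives $z\in S$ with
$\pi(z)=-r(z)\in\Sigma$. Then $z\in\Lambda$, so $r(z)=\pi(z)=-r(z)$. This is
impossible, since $0\notin\Sigma$.

Hence there is no such extension. By $(F_1)$, $\dim S\ge N-1$. By $(F_2)$,
$\pi|_{S\cap\Lambda}$ is essential as a map into $\Sigma$, and therefore as a
map into $\mathbb R^{N-1}\setminus\{0\}$, which retracts radially onto
$\Sigma$. Finally, $(F_3)$ gives $\dim(S\cap\Lambda)\ge N-2$.
\end{proof}

The following result is a form, suited to cuts which may touch the faces, of
classical properties of irreducible separators.

\begin{theorem}\label{th-min}
Every $N$-cut $S$ of $I^N$ contains a connected $N$-cut $C$ whose dimension at
each point is at least $N-1$.
\end{theorem}

\begin{proof}
The range of a path is compact, so the intersection of a chain of $N$-cuts is
an $N$-cut. By Zorn's lemma, $S$ contains a minimal $N$-cut $C$.

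\emph{Connectedness.} Suppose that $C$ is the disjoint union of nonempty
compact sets $C_0$ and $C_1$. By minimality, for $k=0,1$ there is a path
$\gamma_k:I\to I^N\setminus C_k$ which starts on $[x_N=0]$ and ends on
$[x_N=1]$. Put
\[
H(s,t):=(1-s)\gamma_0(t)+s\gamma_1(t).
\]
The map $H:I^2\to I^N$ sends the sides $t=0$ and $t=1$ into these two faces,
so $H^{-1}(C)$ is a $2$-cut of $I^2$. Apply Lemma \ref{lem-coin} to the
continuous function on $H^{-1}(C)$ which equals $k$ on $H^{-1}(C_k)$. We obtain
$k\in\{0,1\}$ and $t\in I$ with $\gamma_k(t)=H(k,t)\in C_k$, a contradiction.

\emph{Dimension.} Let $B\subseteq\mathbb R^N$ be an open ball centred at a
point of $C$. It suffices to show that $\dim(C\cap\overline B)\ge N-1$. By
minimality, some path $\gamma$ in $I^N$ from $[x_N=0]$ to $[x_N=1]$ meets $C$
only inside $B$. Prolong it vertically in $T:=I^{N-1}\times\mathbb R$,
downwards at the start and upwards at the end, until both endpoints are outside
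$\overline B$. Let $a$ and $b$ be its first and last points in the convex body
$V:=T\cap\overline B$. The portions of $\gamma$ up to $a$ and from $b$ onwards
miss $B$, hence they miss $C$. But every path in $T$ from $x_N\le0$ to
$x_N\ge1$ contains a crossing of $I^N$, and so meets $C$. Therefore no path in
$V\setminus C$ joins $a$ and $b$.

Take convex neighbourhoods $V_a,V_b$ of $a,b$ in $V$ which miss $C$. They are
disjoint and have interior points $p,q$, respectively. Let $D$ be an
$(N-1)$-dimensional cube centred at $0$, orthogonal to $q-p$, and so small
that $p+D\subseteq V_a$ and $q+D\subseteq V_b$. The prism $P:=[p,q]+D$ is an
affine copy of $I^N$ contained in $V$, and $C\cap P$ cuts the arcs between its
two bases. By Lemma \ref{lem-dim},
$\dim(C\cap\overline B)\ge\dim(C\cap P)\ge N-1$.
\end{proof}

\section{Periodic points and chaotic dynamics for sequences of stretching
maps}\label{sec-5}

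As in \cite{PaZa04,PiZa}, the passage from fixed points to orbits is made by
composing the maps.

\begin{lemma}\label{lem-comp}
If $(\mathcal K,\psi):\widetilde X_0\str\widetilde X_1$ and
$(\mathcal H,\phi):\widetilde X_1\str\widetilde X_2$, then
\[
(\mathcal K\cap\psi^{-1}(\mathcal H),\,\phi\circ\psi):
\widetilde X_0\str\widetilde X_2 .
\]
\end{lemma}

\begin{proof}
The set $\mathcal K\cap\psi^{-1}(\mathcal H)$ is compact and $\phi\circ\psi$
is continuous on it. If $\gamma$ crosses $\widetilde X_0$, the first hypothesis
gives an interval $J$ such that $\gamma(J)\subseteq\mathcal K$ and
$\psi\circ\gamma|_J$ crosses $\widetilde X_1$. The second hypothesis, applied
to this path, gives the required subinterval of $J$.
\end{proof}

\begin{theorem}[{see \cite[Theorem 5.2]{PiZa}}]\label{th-seq}
Let $\widetilde X_k$, $k\in\mathbb Z$, be oriented $N$-dimensional rectangles
with homeomorphisms $h_k$, and suppose that
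$(\mathcal K_k,\psi_k):\widetilde X_k\str\widetilde X_{k+1}$ for all $k$. Then:
\begin{itemize}
\item[$(a_1)$] There are points $w_k\in\mathcal K_k$ with
$\psi_k(w_k)=w_{k+1}$ for all $k\in\mathbb Z$.
\item[$(a_2)$] For each $j$ there is a compact connected set
$\mathcal C_j\subseteq\mathcal K_j$ which cuts the arcs between the sides of
$\widetilde X_j$, and each point of which is the first term of a sequence
$(y_i)_{i\ge j}$ with $y_i\in\mathcal K_i$ and $\psi_i(y_i)=y_{i+1}$. The set
$\mathcal C_j$ has dimension at least $N-1$ at each point,
$\dim(\mathcal C_j\cap\vartheta X_j)\ge N-2$, and
$\pi:h_j^{-1}(\mathcal C_j)\cap\Lambda\to\mathbb R^{N-1}\setminus\{0\}$ is
essential.
\item[$(a_3)$] If $\widetilde X_k=\widetilde X_l$ with $k<l$, there are points
$z_k,\dots,z_l$ with $z_l=z_k$ such that $z_i\in\mathcal K_i$ and
$\psi_i(z_i)=z_{i+1}$ for $k\le i<l$.
\end{itemize}
\end{theorem}

\begin{proof}
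For $k<l$, let $\mathcal K_{k,l}$ be the set of the points of $\mathcal K_k$
whose successive images under $\psi_k,\dots,\psi_{l-2}$ lie in
$\mathcal K_{k+1},\dots,\mathcal K_{l-1}$. By Lemma \ref{lem-comp} and
induction, this set is compact and
\[
(\mathcal K_{k,l},\,\psi_{l-1}\circ\dots\circ\psi_k):
\widetilde X_k\str\widetilde X_l .
\]
Thus $(a_3)$ follows from Theorem \ref{th-main}.

The sets $\mathcal K_{j,l}$ decrease as $l$ grows, and each of them meets every
path crossing $\widetilde X_j$. By compactness, so does
$S:=\bigcap_{l>j}\mathcal K_{j,l}$. Let $C\subseteq h_j^{-1}(S)$ be given by
Theorem \ref{th-min}. By Lemma \ref{lem-dim}, applied to $C$, the set
$\mathcal C_j:=h_j(C)$ has all the properties in $(a_2)$.

For $(a_1)$, consider the sequences in the compact space
$\prod_k\mathcal K_k$ which satisfy $\psi_k(w_k)=w_{k+1}$ for $-n\le k<n$.
They form a closed set, which is nonempty because
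$\mathcal K_{-n,n+1}\ne\emptyset$. These sets decrease as $n$ grows, so they
have a common element.
\end{proof}

\begin{remark}\label{rem-boundary}
In \cite{PiZa} the last clause of $(a_2)$ is written with $\partial I^N$ in
place of $\Lambda$. Our form implies that one whenever $\pi$ has no zero on
$h_j^{-1}(\mathcal C_j)\cap\partial I^N$, because a map with an essential
restriction is essential. In general the change is necessary. Take $X_k=I^N$,
$\mathcal K_k=\{x\in I^N:x_N\le\frac12\}$ and $\psi_k(x)=(x',2x_N)$. The only
possible $\mathcal C_j$ is the whole face $[x_N=0]$, and $\pi$ vanishes at its
centre. \hfill$\lhd$
\end{remark}

We finish with the case of a single map which stretches a rectangle across
itself several times.

\begin{theorem}[{see \cite[Theorem 5.3]{PiZa}}]
Let $\mathcal H_0,\dots,\mathcal H_{m-1}$, $m\ge2$, be pairwise disjoint
compact sets with $(\mathcal H_i,\psi):\widetilde X\str\widetilde X$ for each
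$i$. Then:
\begin{itemize}
\item[$(b_1)$] For every $(s_k)\in\{0,\dots,m-1\}^{\mathbb Z}$ there are points
$w_k\in\mathcal H_{s_k}$ with $\psi(w_k)=w_{k+1}$ for all $k$. If $(s_k)$ is
$p$-periodic, then $(w_k)$ can be chosen $p$-periodic.
\item[$(b_2)$] For every $(s_n)\in\{0,\dots,m-1\}^{\mathbb N}$ there is a
compact connected set $\mathcal C\subseteq\mathcal H_{s_0}$, with the cutting,
dimension and essentiality properties of $(a_2)$, such that
$\psi^n(\mathcal C)\subseteq\mathcal H_{s_n}$ for all $n\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem \ref{th-seq} with $\widetilde X_k=\widetilde X$, $\psi_k=\psi$
and $\mathcal K_k=\mathcal H_{s_k}$. Conclusion $(b_1)$ follows from $(a_1)$
and, in the periodic case, from $(a_3)$ with $k=0$ and $l=p$. Conclusion
$(b_2)$ is $(a_2)$ with $j=0$, once $(s_n)$ is extended arbitrarily to the
negative indices.
\end{proof}

\end{document}
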